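\documentclass[a4paper]{article}

\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\der}{\mathrm{der}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\R}{\mathrm{R}}
\newcommand{\wh}{\widehat}
\newcommand{\hj}{\widehat{\jmath}}
\newcommand{\CG}{\mathcal{G}}
\newcommand{\sfC}{\mathsf{C}}
\newcommand{\sfG}{\mathsf{G}}
\newcommand{\sfH}{\mathsf{H}}
\newcommand{\sfS}{\mathsf{S}}
\newcommand{\sfU}{\mathsf{U}}

\title{A short proof of Zhang's theorem on distinguished\\
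regular depth-zero supercuspidal $L$-packets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Chong Zhang's theorem that the necessary
conditions in Prasad's conjecture hold for regular depth-zero
supercuspidal $L$-packets of unramified Galois pairs in odd residual
characteristic. The main step is a counting argument over the residue
field. It uses only Lang's theorem and the Deligne--Lusztig character
formula.
\end{abstract}

\section{Introduction}

\paragraph{Prasad's conjecture.}
Let $E/F$ be a quadratic extension of $p$-adic fields with nontrivial
automorphism $\sigma$. Let $H$ be a quasi-split connected reductive
$F$-group and put $G=\R_{E/F}H$. Prasad \cite{pr15} attaches to $E/F$ a
character $\omega_H$ of $H(F)$ whose square is trivial. He also defines
a form $H^\op$ of $H$, the twist by the Chevalley involution, whose
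$L$-group embeds in ${^LG}$. A representation $\pi$ of $G(F)=H(E)$ is
\emph{$\omega_H$-distinguished} if $\Hom_{H(F)}(\pi,\omega_H)\neq0$. The
same definition applies to the inner forms of $H$. Write $\pi^\vee$ for
the contragredient of $\pi$ and $\pi^\sigma$ for $\pi\circ\sigma$. The
necessary conditions in \cite[Conjecture 2]{pr15} are the following.

\begin{conj}\label{conj}
Let $\pi$ be irreducible and $\omega_H$-distinguished. Then $\pi^\vee$
and $\pi^\sigma$ lie in the same $L$-packet, and the Langlands parameter
of $\pi$ factors through ${^LH^\op}$.
\end{conj}

\paragraph{Main results.}
From now on $p$ is odd, and both $E/F$ and $H$ are unramified. Let $H_a$
be an extended pure inner twist of $H$ and put $G_a=\R_{E/F}H_a$. Let
$\varphi:W_F\to{^LG}$ be a tame regular semisimple elliptic Langlands
parameter (TRSELP), and let $\pi$ belong to the packet $\Pi_\varphi(G_a)$
of DeBacker--Reeder \cite{dr09} and Kaletha \cite{ka14}. We reprove the
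main results of \cite{zh16}, which are Theorems 1.2--1.4 there.

\begin{thm}\label{thm:rep}
If $\pi$ is $\omega_{H_a}$-distinguished, then $\pi^\vee\simeq\pi^\sigma$.
\end{thm}

Let $\Pi_\varphi$ be the union of the packets of $\varphi$ over all
extended pure inner twists of $G$. Let $C$ be the Chevalley involution
of ${^LG}$, and let $\delta$ be the involution dual to the Galois
involution of $G$.

\begin{thm}\label{thm:packet}
If $\pi$ is $\omega_{H_a}$-distinguished, then the following hold.
\begin{enumerate}
\item For every extended pure inner twist $H_b$ of $H$,
$$\{\tau^\vee:\tau\in\Pi_\varphi(G_b)\}
 =\{\tau^\sigma:\tau\in\Pi_\varphi(G_b)\}.$$
In the notation of \cite{zh16},
$\Pi_\varphi^{\circ,\vee}=\Pi_\varphi^{\circ,\sigma}$.
\item The parameters $C\circ\varphi$ and $\delta\circ\varphi$ are
$\wh G$-conjugate, so $\Pi_{C\circ\varphi}=\Pi_{\delta\circ\varphi}$.
\item A $\wh G$-conjugate of $\varphi$ takes its values in ${^LH^\op}$.
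\end{enumerate}
\end{thm}

The proof in \cite{zh16} first finds a $\sigma$-stable torus in the
inducing data of $\pi$. This uses the Hakim--Murnaghan formula
\cite{hm08}, a result of Lusztig \cite{lu00} over finite fields, and a
lifting lemma for $\sigma$-stable tori. It then removes $\omega_{H_a}$ by
a twist and computes the refined parameters of $\pi^\vee$ and
$\pi^\sigma$. Later work of Zhang \cite{zh20} and Wang \cite{wa22} treats
regular supercuspidal representations of any depth, under stronger
assumptions on $p$. It also rests on Hakim--Murnaghan theory.

We use none of these steps. Cuspidality forces $\sigma$ to fix the vertex
from which $\pi$ is induced. Over the residue field, two explicit
bijections show that the multiplicity of a Deligne--Lusztig character
equals its twisted Frobenius--Schur indicator. These two facts give
Theorem \ref{thm:rep}. Theorem \ref{thm:packet} then follows by looking
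at inertia and at the central character. The use of the central character
also supplies a step that is missing from the proof of part (3) in
\cite{zh16}; see Remark \ref{rem:center}.

Several ingredients have earlier sources. The idea of comparing the
multiplicity with the indicator of \cite{km90} is due to Kawanaka
\cite{kaw91}, who relates them through the twisting operator; see also
\cite[\S1]{ss04}. The resulting statement over finite fields, Corollary
\ref{cor:finite}, is known from the work of Prasad \cite{pr99} and
Lusztig \cite{lu00}, and Dagan \cite{da26} has recently obtained results
of this kind for general involutions. Our contribution at this point is
the direct count in Proposition \ref{prop:finite}. Lemma \ref{lem:vertex}
is the depth-zero case of a standard argument from \cite{hm08}, which we
write out in full. The principle that a TRSELP is determined by its
restriction to inertia and its abelianization comes from
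\cite[\S4]{dr09}.

\paragraph{Organization of this article.}
Section \ref{sec:packets} recalls the construction of the packets and
states the facts that we quote about them. None of these facts concerns
distinction. The proofs are in Section \ref{sec:distinction}.

\paragraph{Notation and conventions.}
The residue fields of $F$ and $E$ are $k_F$ and $k_E$. We write $\Gamma$,
$W_F$ and $I_F$ for the Galois, Weil and inertia groups of $F$. The
center, identity component and derived group of an algebraic group $M$
are $Z_M$, $M^\circ$ and $M_\der$. Let $\theta$ and $\theta_a$ be the
$F$-involutions of $G$ and $G_a$ that induce $\sigma$ on $F$-points. The
inner twist $H\to H_a$ induces an inner twist $\xi_a:G\to G_a$, and
$\theta_a\circ\xi_a=\xi_a\circ\theta$. For a point $x$ of the reduced
building of $G_a(F)$, we write $K_x$ for its parahoric subgroup, $K_x^+$
for the pro-$p$ radical of $K_x$, and $\sfG_x$ for the reductive quotient.
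Thus $K_x/K_x^+=\sfG_x(k_F)$.

\section{$L$-packets}\label{sec:packets}

\subsection{Regular depth-zero supercuspidal $L$-packets}

\paragraph{Representations.}
Let $S$ be an elliptic unramified maximal torus of $G_a$, and let $\chi$
be a regular depth-zero character of $S(F)$. The torus determines a vertex
$x$ and a maximal torus $\sfS$ of $\sfG_x$, and $\chi$ determines a
character $\bar\chi$ of $\sfS(k_F)$. Up to sign, the Deligne--Lusztig
character $R_\sfS^{\bar\chi}$ is the character of an irreducible cuspidal
representation $\rho$ of $\sfG_x(k_F)$. Inflate $\rho$ to $K_x$. The
compactly induced representation
$$\pi(S,\chi)=\ind_{Z_{G_a}(F)K_x}^{G_a(F)}(\chi\otimes\rho)$$
is irreducible and supercuspidal \cite[Lemma 4.5.1]{dr09}. Two such
representations are isomorphic if and only if the pairs $(S,\chi)$ are
$G_a(F)$-conjugate \cite[Lemma 3.1.1]{ka14}. Dualizing the inducing data,
or transporting it by $\theta_a$, gives
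\begin{equation}\label{eq:functorial}
\pi(S,\chi)^\vee\simeq\pi(S,\chi^{-1}),\qquad
\pi(S,\chi)^\sigma\simeq\pi(\theta_aS,\chi\circ\theta_a).
\end{equation}

\paragraph{Packets.}
A parameter $\varphi$ is a TRSELP if it is tame, the centralizer of
$\varphi(I_F)$ in $\wh G$ is a maximal torus, and $(Z_{\wh G})^\Gamma$ has
finite index in the centralizer $Z_\varphi$ of $\varphi$ in $\wh G$. To
such a parameter, \cite[\S\S3.2--3.3]{ka14} attaches an elliptic
unramified maximal torus $S\subset G$ and a regular depth-zero character
$\chi$ of $S(F)$. After conjugating $\varphi$, we have
\begin{equation}\label{eq:parameter}
\varphi(w)=\bigl(\hj(\alpha(w))\,m_w,\ w\bigr),\qquad
m_w\in\wh G_\der,\qquad m_w=1\ \text{ for }w\in I_F.
\end{equation}
Here $\alpha\in Z^1(W_F,\wh S)$ is a parameter of $\chi$, and
$\hj:\wh S\to\wh G$ lies in the canonical conjugacy class of embeddings
determined by $S\subset G$. The elements $m_w$ come from the $L$-embedding
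of \cite[\S2.6]{ls87} for unramified $\chi$-data. They lie in $\wh G_\der$
because they are products of values of coroots and Tits lifts of Weyl
group elements.

An embedding $j:S\to G_a$ is \emph{admissible} if it is defined over $F$
and is the restriction of $\xi_a\circ\Ad(g)$ for some $g\in G(\bar F)$.
Put $\pi(j)=\pi(jS,\chi\circ j^{-1})$. The packet is
\begin{equation}\label{eq:packet}
\Pi_\varphi(G_a)=\{\pi(j):\ j:S\to G_a\text{ admissible}\},
\end{equation}
and it depends only on the conjugacy class of $\varphi$. In \cite{ka14}
its members are indexed by the elements of
$X_*(S)_\Gamma=\mathbf B(S)$ that lie over the class of the twist. These
elements classify admissible embeddings up to $G_a(F)$-conjugacy.

\subsection{The character $\omega_{H_a}$ and the group $H^\op$}
\label{subsec:op}

Prasad's character $\omega=\omega_{H_a}$ is the pullback of a character of
the adjoint group. That character is attached to a cocycle
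$W_F\to\Gal(E/F)\to Z_{\wh{H_{\mathrm{ad}}}}$ whose square is trivial.
Hence $\omega^2=1$, and $\omega$ is trivial on $Z_{H_a}(F)$. Since $E/F$
is unramified, so is the cocycle. Therefore $\omega$ factors through the
Kottwitz homomorphism and is trivial on parahoric subgroups
(\cite[\S3.3]{ha14}, \cite[Proposition 4.5.2]{ka15}). We need nothing else
about $\omega$.

We have ${^LG}=(\wh H\times\wh H)\rtimes W_F$, where $W_F$ acts on each
factor as it does in ${^LH}$, and elements outside $W_E$ also exchange the
factors. The involution $\delta$ is $(x,y,w)\mapsto(y,x,w)$. Let $c$ be a
$W_F$-equivariant automorphism of $\wh H$ such that $c^2=1$ and $c$ has
the same outer class as the Chevalley involution. Let $c$ act on ${^LG}$
through both factors. The fixed group of $c\circ\delta$ is
$${^LH^\op}=\{(h,c(h)):h\in\wh H\}\rtimes W_F.$$
The embedding used in \cite{zh16} is obtained by taking $c=C$. The usual
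base change embedding is obtained by taking the $c$ that preserves a
$W_F$-stable splitting. Our proof works for every choice of $c$.

\section{Distinction}\label{sec:distinction}

\subsection{Finite fields}

Let $k'/k$ be a quadratic extension of finite fields of odd
characteristic. Let $\sfH$ be a connected reductive $k$-group, identified
with its group of $\bar k$-points, and let $\sigma$ be its Frobenius map.
Put $\CG=\sfH(k')=\sfH^{\sigma^2}$. Let $\sfS\subset\sfH$ be a maximal
torus defined over $k'$, let $\chi$ be a character of $\sfS(k')$, and let
$R=R_\sfS^\chi$ be the Deligne--Lusztig character of $\CG$.

For $t\in\sfS(k')$, let $\sfC_t$ be the identity component of the
centralizer of $t$ in $\sfH$. Let $Q_t$ be the Green function of the
triple $(\sfC_t,\sfS,\sigma^2)$. It is a function on the unipotent
elements of $\sfC_t(k')$, and it is invariant under automorphisms of the
triple. Define $f_t$ on $\CG$ by $f_t(tu)=Q_t(u)$ for unipotent
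$u\in\sfC_t(k')$, and by $f_t=0$ elsewhere. The character formula
\cite[Theorem 4.2]{dl76} reads
\begin{equation}\label{eq:DL}
R(h)=\sum_{t\in\sfS(k')}\frac{\chi(t)}{|\sfC_t(k')|}
\sum_{x\in\CG}f_t(x^{-1}hx).
\end{equation}

\begin{prop}\label{prop:finite}
We have
$$\frac1{|\sfH(k)|}\sum_{h\in\sfH(k)}R(h)
=\frac1{|\CG|}\sum_{g\in\CG}R\bigl(g\sigma(g)\bigr).$$
\end{prop}

\begin{proof}
For $y\in\sfH$ put $N(y)=y\sigma(y)$ and $\sigma_y=\Ad(y)\circ\sigma$.
Then $\sigma_y^2=\Ad(N(y))\circ\sigma^2$ and
$\sigma_y(N(y))=N(y)\sigma^2(y)y^{-1}$. In particular, $y$ lies in $\CG$
if and only if $\sigma_y$ fixes $N(y)$. If $y'=xy\sigma(x)^{-1}$ with
$x\in\sfH$, then
\begin{equation}\label{eq:twist}
N(y')=xN(y)\sigma^2(x)^{-1},\qquad
\sigma_{y'}=\Ad(x)\circ\sigma_y\circ\Ad(x)^{-1}.
\end{equation}
For a function $f$ on $\CG$, set
$$A(f)=\sum_{N(y)=1}\ \sum_{\sigma_y(h)=h}f(h),\qquad
B(f)=\sum_{g\in\CG}f(N(g)).$$
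All $y$ and $h$ in the first sum lie in $\CG$. By Lang's theorem,
$x\mapsto y=x\sigma(x)^{-1}$ is a bijection from $\CG/\sfH(k)$ onto
$N^{-1}(1)$, and the fixed group of $\sigma_y$ is $x\sfH(k)x^{-1}$. So the
proposition says that $A(R)=B(R)$. By \eqref{eq:twist}, $A(f)$ and $B(f)$
do not change when $f$ is conjugated by an element of $\CG$. By
\eqref{eq:DL}, it therefore suffices to show that $A(f_t)=B(f_t)$.

For $z\in\{1,t\}$, let $X_z$ be the set of pairs $(y,u)$, with $y\in\sfH$
and $u\in\sfC_t$ unipotent, such that
$$N(y)=z,\qquad\sigma_y(t)=t,\qquad\sigma_y(u)=u.$$
Here $u\in\sfC_t(k')$, because $\sigma_y^2=\sigma^2$ on $\sfC_t$.
Uniqueness of the Jordan decomposition gives
$$A(f_t)=\sum_{(y,u)\in X_1}Q_t(u).$$

Next fix a unipotent $u\in\sfC_t(k')$. Its order is odd, so it has a
square root $v$ that is a power of $u$. Let $g=vy$. Then $\sigma_g$ fixes
$t$ and $u$ if and only if $\sigma_y$ does, and in that case
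$N(g)=v\sigma_y(v)N(y)=uN(y)$. Moreover, an element $g$ with $N(g)=tu$
lies in $\CG$ if and only if $\sigma_g$ fixes $t$ and $u$. Hence
$y\mapsto vy$ is a bijection from $\{y:(y,u)\in X_t\}$ onto
$\{g\in\CG:N(g)=tu\}$, and
$$B(f_t)=\sum_{(y,u)\in X_t}Q_t(u).$$

Finally, by Lang's theorem choose $s\in\sfS$ with $s\sigma^2(s)^{-1}=t$.
By \eqref{eq:twist}, the map
$$(y,u)\longmapsto\bigl(sy\sigma(s)^{-1},\ sus^{-1}\bigr)$$
is a bijection from $X_1$ onto $X_t$. The automorphism $\Ad(s)$ of
$\sfC_t$ preserves $\sfS$. It commutes with $\sigma^2$, because $t$ is
central in $\sfC_t$. Thus $Q_t(sus^{-1})=Q_t(u)$, and the two sums are
equal.
\end{proof}

\begin{cor}\label{cor:finite}
Let $(\rho,V)$ be an irreducible representation of $\CG$ with character
$\pm R$. If $\Hom_{\sfH(k)}(\rho,1)\neq0$, then
$\rho^\vee\simeq\rho^\sigma$.
\end{cor}

\begin{proof}
The operator $P=|\CG|^{-1}\sum_{g\in\CG}\rho(g)\otimes\rho(\sigma(g))$ is
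the projection onto the invariants of $\rho\otimes\rho^\sigma$. Compose it
with the flip of $V\otimes V$. Up to sign, the trace of the composite is
the right side of Proposition \ref{prop:finite}. The left side is nonzero,
so $P\neq0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rep}}

\begin{lem}\label{lem:vertex}
Let $x$ be a vertex, and let $\rho$ be a cuspidal representation of
$\sfG_x(k_F)$, inflated to $K_x$. If
$\Hom_{K_x\cap H_a(F)}(\rho,\omega)\neq0$, then $\sigma(x)=x$.
\end{lem}

\begin{proof}
Let $\lambda$ be a nonzero element of this space, and suppose that
$x'=\sigma(x)$ differs from $x$. Choose an apartment containing $x$ and
$x'$. Since $x$ is a vertex, some affine root vanishes at $x$ and is
positive at $x'$. The root groups of all such affine roots lie in
$K_x\cap K_{x'}^+$. Their images in $\sfG_x(k_F)$ generate $\sfU(k_F)$,
where $\sfU$ is the unipotent radical of a proper parabolic subgroup.

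Take $\bar n\in\sfU(k_F)$ and lift it to $n\in K_x\cap K_{x'}^+$. Then
$\sigma(n)\in K_x^+$. Put $y=n\sigma(n)$ and
$$d=y^{-1}\sigma(y)=\sigma(n)^{-1}n^{-1}\sigma(n)n.$$
We have $d\in K_x^+$ and $\sigma(d)=d^{-1}$. Since $p$ is odd, $d$ has a
square root $e$ in the pro-$p$ group that it generates topologically, and
$\sigma(e)=e^{-1}$. The element $h=ye$ satisfies
$\sigma(h)=yde^{-1}=h$, so it is a lift of $\bar n$ to $K_x\cap H_a(F)$.
Therefore $\lambda\circ\rho(\bar n)=\omega(h)\lambda=\pm\lambda$. The sign
is $+$, because $\bar n$ has odd order. Thus $\lambda$ is
$\sfU(k_F)$-invariant, which contradicts cuspidality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rep}]
Write $\pi=\pi(S,\chi)$ with $S\subset G_a$, and take a nonzero
$\lambda\in\Hom_{H_a(F)}(\pi,\omega)$. The translates of the space $V$ of
$\chi\otimes\rho$ span $\pi$, so $\lambda$ is nonzero on one of them.
After conjugating $(S,\chi)$, we may assume that $\lambda|_V\neq0$. Then
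$\sigma(x)=x$ by Lemma \ref{lem:vertex}.

Since $E/F$ is unramified, unramified descent \cite[\S5.1]{bt84} shows
that $x$ is a point of the building of $H_a(F)$, and that
$\sfG_x=\R_{k_E/k_F}\sfH$, where $\sfH$ is the reductive quotient of $H_a$
at $x$. The involution $\sigma$ acts on $\sfG_x(k_F)=\sfH(k_E)$ by
Frobenius. The Deligne--Lusztig characters of $\sfG_x$ are those of $\sfH$
over $k_E$, since the Borel subgroups $\mathsf B\times\sigma(\mathsf B)$
and $\mathsf B$ give isomorphic Deligne--Lusztig varieties. The parahoric
subgroup of $H_a(F)$ at $x$ maps onto $\sfH(k_F)$, and $\omega$ is trivial
on it. So $\lambda|_V$ is $\sfH(k_F)$-invariant, and Corollary
\ref{cor:finite} gives $\rho^\vee\simeq\rho^\sigma$.

The central character of $\pi$ is the restriction of $\chi$. As
$\lambda\neq0$, we get
\begin{equation}\label{eq:center}
\chi|_{Z_{H_a}(F)}=\omega|_{Z_{H_a}(F)}=1.
\end{equation}
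Hence $\chi(z\sigma(z))=1$ for all $z\in Z_{G_a}(F)$. It follows that
$(\chi\otimes\rho)^\vee\simeq(\chi\otimes\rho)^\sigma$ as representations
of the $\sigma$-stable group $Z_{G_a}(F)K_x$. Inducing to $G_a(F)$ gives
$\pi^\vee\simeq\pi^\sigma$.
\end{proof}

\subsection{Consequences}

We now prove Theorem \ref{thm:packet}. Let $S\subset G$ and $\chi$ be
attached to $\varphi$, and suppose that $\pi=\pi(j_0)$ is
$\omega$-distinguished. By Theorem \ref{thm:rep} and
\eqref{eq:functorial}, some $h\in G_a(F)$ conjugates the pair
$(\theta_aj_0S,\chi\circ j_0^{-1}\circ\theta_a)$ to the pair
$(j_0S,\chi^{-1}\circ j_0^{-1})$. Put
$\vartheta=j_0^{-1}\circ\Ad(h)\circ\theta_a\circ j_0$. This is an
$F$-automorphism of $S$. Using
$\theta_a\circ\xi_a=\xi_a\circ\theta$ and \eqref{eq:center}, we obtain,
for some $g\in G(\bar F)$,
\begin{equation}\label{eq:symmetry}
\vartheta=(\Ad(g)\circ\theta)|_S,\qquad
\chi\circ\vartheta=\chi^{-1},\qquad \chi|_{Z_H(F)}=1.
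\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:packet}(1)]
By \eqref{eq:symmetry}, the map
$j\mapsto j'=\theta_b\circ j\circ\vartheta^{-1}$ permutes the admissible
embeddings $S\to G_b$, and
$$\pi(j')^\vee\simeq\pi(\theta_bjS,\chi\circ j^{-1}\circ\theta_b)
\simeq\pi(j)^\sigma.$$
The assertion follows from \eqref{eq:packet}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:packet}(2) and (3)]
Since ${^LH^\op}$ is the fixed group of $c\circ\delta$, part (2) follows
from part (3) with $c=C$. To prove (3), write
$\varphi(w)=(\varphi_1(w),\varphi_2(w),w)$.

\emph{Inertia.} By \eqref{eq:symmetry} and functoriality of the Langlands
correspondence for tori, $\wh\vartheta\circ\alpha$ and $\alpha^{-1}$ are
cohomologous. They are equal on $I_F$, because $I_F$ acts trivially on
$\wh S$. Since $\delta$ is dual to $\theta$, the embedding
$\delta\circ\hj$ is $\wh G$-conjugate to $\hj\circ\wh\vartheta$. The
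embedding $c\circ\hj$ is conjugate to $s\mapsto\hj(s)^{-1}$. By
\eqref{eq:parameter}, the restrictions of $\delta\circ\varphi$ and
$c\circ\varphi$ to $I_F$ are therefore conjugate. Comparing first
coordinates, we see that $\varphi_2|_{I_F}$ is $\wh H$-conjugate to
$c\circ\varphi_1|_{I_F}$.

\emph{The center.} The map $\wh G\to\wh H/\wh H_\der$ given by
$(x,y)\mapsto xy$ is $W_F$-equivariant. Its composite with $\hj$ is dual to
the inclusion $Z_H^\circ\subset S$. By \eqref{eq:parameter}, the image of
$\varphi_1\varphi_2$ in $\wh H/\wh H_\der$ is thus a parameter of
$\chi|_{Z_H^\circ(F)}$. By \eqref{eq:symmetry}, it is a coboundary.

Conjugate $\varphi$ by an element of $1\times\wh H$ so that
$\varphi_2=c\circ\varphi_1$ on $I_F$. Conjugation by $1\times Z_{\wh H}$
does not change $\varphi|_{I_F}$. It multiplies the above coboundary by an
arbitrary coboundary, since $Z_{\wh H}\to\wh H/\wh H_\der$ is surjective.
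So we may assume that
$$\varphi(I_F)\subset{^LH^\op}\qquad\text{and}\qquad
\varphi_1(w)\varphi_2(w)\in\wh H_\der\quad\text{for all }w\in W_F.$$

\emph{Frobenius.} Let $\Fr\in W_F$ be a Frobenius element, and put
$$n=\varphi(\Fr)=(n_1,n_2,\Fr),\qquad
n'=(n_1,c(n_1),\Fr)\in{^LH^\op}.$$
The element $t=n'n^{-1}=(1,c(n_1)n_2^{-1})$ lies in $\wh G_\der$, because
$c$ acts by inversion on $\wh H/\wh H_\der$. For $w\in I_F$, the elements
$n\varphi(w)n^{-1}=\varphi(\Fr\,w\,\Fr^{-1})$ and $n'\varphi(w)n'^{-1}$
both lie in ${^LH^\op}$. They have the same first coordinate and the same
image in $W_F$, so they are equal. Hence $t$ lies in the centralizer $T$ of
$\varphi(I_F)$ in $\wh G_\der$.

Since $\varphi$ is a TRSELP, $T$ is a torus. It is normalized by $n$, and
the endomorphism $s\mapsto sns^{-1}n^{-1}$ of $T$ has finite kernel
$Z_\varphi\cap\wh G_\der$. This endomorphism is therefore surjective, so
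$sns^{-1}=tn=n'$ for some $s\in T$. The parameter $\Ad(s)\circ\varphi$
agrees with $\varphi$ on $I_F$ and sends $\Fr$ to $n'$. As $I_F$ and $\Fr$
generate $W_F$, it takes its values in ${^LH^\op}$.
\end{proof}

\begin{rem}\label{rem:center}
In \cite[Corollary 3.6]{zh16}, part (3) is deduced from part (2) alone.
That implication can fail. Take $H=\mathbb G_m$, and let $\chi$ be the
unramified quadratic character of $E^\times$. Then
$\chi^\sigma=\chi^{-1}$, so $C\circ\varphi$ and $\delta\circ\varphi$ are
conjugate. But the conjugation invariant $n_1n_2$ equals $-1$, so no
conjugate of $\varphi$ lands in ${^LH^\op}$. Condition \eqref{eq:center}
is what excludes such parameters.
\end{rem}

\end{document}
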